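# Strong comparison for the stochastic heat equation: the sharp condition on the noise and the sharp lower tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Huang proved the strong comparison principle for the nonlinear stochastic heat equation on $\mathbb R^d$ under a reinforced form of Dalang's condition. We show that Dalang's condition alone gives strict comparison at each point. We find the sharp integral condition for strict comparison at all points simultaneously: when it fails, nondegenerate solutions hit zero on a dense set. We also determine the order of the logarithmic small-ball probability for every noise satisfying Dalang's condition.

## 1. Introduction

Consider
$$\partial_tu=\tfrac12\Delta u+\rho(u)\dot M\quad\text{on }\mathbb D=(0,\infty)\times\mathbb R^d,\qquad u(0,\cdot)=\mu .\tag{1}$$
Here $\rho$ is Lipschitz, and $\mu$ is a signed measure that is *admissible*: $\int e^{-a|x|^2}|\mu|(dx)<\infty$ for all $a>0$. The Gaussian noise $\dot M$ is white in time. Its spatial covariance $f$ is a nonzero, nonnegative, nonnegative-definite tempered measure, and $(\mathcal F_t)$ is its completed natural filtration. Let $G_t$ be the heat kernel, and put
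$$k(t)=\int G_t\,df=(2\pi)^{-d}\int e^{-t|\xi|^2/2}\hat f(d\xi),\qquad \kappa(t)=\int_0^tk(s)\,ds .$$
Throughout we assume Dalang's condition [10]:
$$\int(1+|\xi|^2)^{-1}\hat f(d\xi)<\infty,\quad\text{equivalently}\quad\kappa(1)<\infty.\tag{D}$$
The reinforced condition $(\mathrm D_\alpha)$, for $\alpha\in(0,1]$, is $\int(1+|\xi|^2)^{\alpha-1}\hat f(d\xi)<\infty$. It implies $\kappa(t)\le Ct^\alpha$ for $t\le1$.

### Previous results

**Comparison.** Extending Mueller's method [15], Chen and Huang [4] proved weak comparison under (D) and strong comparison under $(\mathrm D_\alpha)$. They asked whether solutions can hit zero under (D) alone. Even positivity at a fixed point is posed as an open problem by Chen, Huang, Khoshnevisan and Kim [6]. The recent extension to metric measure spaces [11] also assumes a power-law bound of the type $(\mathrm D_\alpha)$.

**Tails for the nonlinear equation.** Suppose $\rho(0)=0$, $0\ne\mu\ge0$, and $(\mathrm D_\alpha)$ holds. For compact $K\subset\mathbb D$, [4] gives
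$$\mathbb P(\inf\nolimits_Ku<e^{-r})\le \exp\big(-cr^\alpha(\log r)^{1+\alpha}\big).$$
At a fixed time, the power $r^\alpha$ was improved to $r^{1+\alpha}$, with logarithmic factors, in [5]. For space-time white noise, [3] gives the rate $(r\log r)^{3/2}$.

**Tails for $\rho(u)=\lambda u$.** An upper bound with rate $r^2$ is due to Moreno Flores [14] for white noise, and to Hu and Lê [13] for coloured noises with scaling hypotheses. For white noise in $d=1$ the true rate is $r^{5/2}$. Its constant is known for Dirac data (Corwin and Ghosal [8]) and flat data (Pu [16]), and those upper bounds rely on exact solvability. For $\rho\geq0$, Chen and Kim [7] compare certain convex functionals of $u$ with those of the linear model.

### New results

We treat the more general equation
$$v(t,x)=J(t,x)+\int_0^t\!\!\int G_{t-s}(x-y)\,\sigma(s,y)v(s,y)\,M(ds,dy),\qquad J(t,\cdot)=G_t*\mu .\tag{2}$$
Here $\mu\ge0$ is nonzero and admissible, and $\sigma$ is any predictable field with $|\sigma|\le L$. Call $\sigma$ *nondegenerate* if, for some $\ell>0$, either $\sigma\ge\ell$ a.e. or $\sigma\le-\ell$ a.e. Equation (2) covers the following two cases (see Section 2).

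- $v=u_2-u_1$, where $u_1,u_2$ solve (1) with data $\mu_1\le\mu_2$, $\mu_1\neq\mu_2$. It is nondegenerate if $|\rho(a)-\rho(b)|\ge\ell|a-b|$ for all $a,b$.
- $v=u$, when $\rho(0)=0$ and $0\neq\mu\ge0$. It is nondegenerate if $|\rho(a)|\ge\ell a$ for $a\ge0$.

Define
$$\Psi(r)=\inf\Big\{\int_0^1k\big(s+R(s)^2\big)ds:\ R\in H^1[0,1],\ R(0)=0,\ \int_0^1\dot R^2\le r\Big\},\qquad\Phi(r)=\frac{r^2}{\Psi(r)} .\tag{3}$$
Clearly $k(1+r)\le\Psi(r)\le\kappa(1)$, so $\Phi(r)\ge r^2/\kappa(1)$.

**Theorem A.** *Assume only (D).*

*(a) For each $T\ge1$ there is $c=c(f,L,T)>0$ such that*
$$\mathbb P\big(v(t,x)<e^{-r}J(t,x)\big)\le e^{-c\Phi(r)}\qquad(r\ge9,\ \ 1/T\le t\le T,\ \ x\in\mathbb R^d).$$
*In particular, $v(t,x)>0$ a.s., and $v(t,x)$ has negative moments of all orders.*

*(b) If $\sigma$ is nondegenerate, then $-\log\mathbb P(v(t,x)<e^{-r})\asymp\Phi(r)$ as $r\to\infty$, for each $(t,x)\in\mathbb D$.*

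*(c) If $\int_0^1\sqrt{k(y^2)}\,dy<\infty$, in particular under (F) below, then for $r\ge1$*
$$\Phi(r)\asymp r^3\Big(\int_0^{\sqrt r}\sqrt{k(y^2)}\,dy\Big)^{-2}.$$

Under the hypothesis of (c), the rate depends on the decay of correlations at infinity, and not on $\alpha$:

| Covariance $f$ | Order of $\Phi(r)$ |
|---|---|
| constant | $r^2$ |
| Riesz kernel $\lvert x\rvert^{-\beta}$, $0<\beta<2\wedge d$ | $r^{2+\beta/2}$ |
| finite mass, $d=1$ (including white noise) | $r^{5/2}$ |
| finite mass, $d=2$ | $r^3/(\log r)^2$ |
| finite mass, $d\ge3$ | $r^3$ |

To discuss all points simultaneously we must choose a version of $v$. Put $\delta_n=e^{-2^n}$. For $t\ge2\delta_n$ let
$$w_n(t,x)=\mathbb E[v(t,x)\mid\mathcal F_{t-\delta_n}]=\big(G_{\delta_n}*v(t-\delta_n,\cdot)\big)(x).\tag{4}$$
This is the right side of (2) with the time integral stopped at $t-\delta_n$. We take $w_n$ continuous, as Lemma 5 permits. Then $v^*=\liminf_nw_n$ is a version of $v$. The relevant condition is of Dudley–Fernique type:
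$$\int_0^{1/2}\sqrt{\frac{\kappa(s)}{\log(1/s)}}\;\frac{ds}{s}<\infty.\tag{F}$$

**Theorem B.** *(a) If (F) holds, then a.s. $v^*$ is continuous and strictly positive on all of $\mathbb D$. For each compact $K\subset\mathbb D$ there is $c>0$ such that, for large $r$,*
$$\mathbb P(\inf\nolimits_Kv^*<e^{-r})\le e^{-c\Phi(r)} .$$

*(b) If (F) fails and $\sigma$ is nondegenerate, then a.s. the zeros of $v^*$ are dense in $\mathbb D$. Every jointly measurable version of $v$ a.s. has essential infimum $0$ on every nonempty open set, and no version is continuous.*

Since $(\mathrm D_\alpha)$ implies (F), Theorem B(a) strengthens both the strong comparison theorem and the strict positivity theorem of [4]. Its hypothesis is optimal by B(b), and its rate is optimal up to constants by A(b). Theorem A(a) solves the open problem of [6], and B(b) answers the question of [4]. To our knowledge, the criterion (F) and the rates for nonconstant coloured noise are new even for the linear model. We do not identify the constants in the exponents.

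All three regimes occur. For $d\ge3$ take $f=\int_0^{1/2}G_a\,a^{d/2-2}|\log a|^{-\gamma}da$, so that $k(s)\asymp s^{-1}|\log s|^{-\gamma}$ near $0$. No $(\mathrm D_\alpha)$ holds. Condition (D) holds iff $\gamma>1$, and (F) holds iff $\gamma>2$.

### Method

The proof of A(a) builds on Talagrand's concentration argument for partition functions, as used in [2, 13, 14]. That argument needs convexity of $\log v$ in the noise, which is unavailable when $\sigma$ depends on the noise. We instead remove an adapted drift from the noise, the Föllmer drift [12], while leaving $\sigma$ unchanged.

The idea that spreading paths speeds up lower deviations appears for lattice models in [1, 9]. Deterministic shifts give lower bounds in [16]; we find our shift by convex duality. The proof of B(b) uses a randomized shift, as in the theory of Gaussian multiplicative chaos [17].

## 2. Preliminaries

Write $P_sg=G_s*g$ and $f_s=G_s*f$. Let $H$ be the Hilbert space with inner product $\langle g,g'\rangle_f=\iint g(y)g'(y-z)\,dy\,f(dz)$. Then $|\langle g,g'\rangle_f|\le\langle|g|,|g'|\rangle_f$, and $P_s$ is a contraction on $H$. The function $k$ is positive, nonincreasing and convex, and
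$$\langle G_s(x-\cdot),G_{s'}(x'-\cdot)\rangle_f=f_{s+s'}(x-x'),\quad 0\le f_s\le k(s),\quad k(as)\ge a^{-d/2}k(s)\ \ (a\ge1).\tag{5}$$
Replacing $R$ by $R/\sqrt a$ in (3) gives
$$a^{-d/2}\Psi(r)\le\Psi(ar)\le\Psi(r)\qquad(a\ge1).\tag{6}$$

We regard $M$ as a cylindrical Wiener process on $H$. Unsubscripted norms and inner products are those of $\mathcal H=L^2(\mathbb R_+;H)$, and $\|\cdot\|_p$ is the $L^p(\Omega)$ norm. For predictable $\phi$, write $M(\phi)$ for the stochastic integral and $\mathcal E(\phi)=\exp(M(\phi)-\frac12\|\phi\|^2)$. If $\|\phi\|$ and $\|\psi\|$ are bounded, then
$$\mathbb E\,\mathcal E(\phi)=1,\qquad\mathcal E(\phi)\mathcal E(\psi)=\mathcal E(\phi+\psi)e^{\langle\phi,\psi\rangle}.\tag{7}$$
For $p\ge2$, the Burkholder–Davis–Gundy and Minkowski inequalities give
$$\|M(\phi)\|_p^2\le4p\int\big\|\,\|\phi(s,\cdot)\|_p\big\|_f^2\,ds.\tag{8}$$
Stochastic integrals depending on a point or a path are taken jointly measurable. The symbols $\mathbf P,\mathbf E$ refer to auxiliary randomness, with the noise held fixed.

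Let $\mathbf P^{t,x}$ be the law of the following path $X$. Its starting point has law $G_t(x-z)\mu(dz)/J(t,x)$, and from there it is a Brownian bridge reaching $x$ at time $t$. Given $X_s=y$, the part before time $s$ has law $\mathbf P^{s,y}$, and the rest is an independent bridge. The density of $X_s$ is $G_{t-s}(x-\cdot)J(s,\cdot)/J(t,x)$. This is a mixture of Gaussians of variance $s(t-s)/t$, so
$$\|G_{t-s}(x-\cdot)J(s,\cdot)\|_f^2\le J(t,x)^2\,k\big(s\wedge(t-s)\big).\tag{9}$$

We approximate (2) by mollifying $\sigma\dot M$. For $\varepsilon\ge0$, with $P_0$ the identity, set
$$\mathcal T_\varepsilon w(t,x)=\int_0^t\!\!\int P_\varepsilon\big[G_{t-s}(x-\cdot)w(s,\cdot)\big](y)\,\sigma(s,y)M(ds,dy).$$
For $\varepsilon>0$ and a path $X$ on $[0,t]$, let $\phi_X(s,y)=\sigma(s,y)G_\varepsilon(X_s-y)1_{[0,t]}(s)$. Then
$$|\langle\phi_X,\phi_{X'}\rangle|\le L^2\mathcal I(X,X'),\qquad\mathcal I(X,X'):=\int_0^tf_{2\varepsilon}(X_s-X'_s)\,ds\le tk(2\varepsilon).\tag{10}$$

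The next lemma holds in any filtration for which $M$ is a Wiener process.

**Lemma 1.** *Let $p\ge2$, $T>0$ and $\varepsilon\geq0$. The equation $v^\varepsilon=J+\mathcal T_\varepsilon v^\varepsilon$ has a unique predictable solution with $\|v^\varepsilon\|_p/J$ bounded on $(0,T]\times\mathbb R^d$. With $v=v^0$, we have:*

1. *$\|v^\varepsilon(t,x)/J(t,x)-1\|_p^2\le32pL^2\kappa(t)$, provided the right side is at most $1$;*
2. *$v^\varepsilon(t,x)\to v(t,x)$ in $L^2(\Omega)$ as $\varepsilon\to0$;*
3. *$v^\varepsilon(t,x)=J(t,x)\,\mathbf E^{t,x}\mathcal E(\phi_X)$ for $\varepsilon>0$.*

*Proof.* By (8),
$$\|\mathcal T_\varepsilon w(t,x)\|_p^2\le4pL^2\int_0^t\big\|G_{t-s}(x-\cdot)\|w(s,\cdot)\|_p\big\|_f^2\,ds.\tag{11}$$
Let $\mathcal N(w)=\sup_{t\le T,x}e^{-\beta t}\|w(t,x)\|_p/J(t,x)$. By (9), the operator norm of $\mathcal T_\varepsilon$ for $\mathcal N$ is at most
$$\Big(8pL^2\int_0^Te^{-2\beta s}k(s)\,ds\Big)^{1/2}.$$
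By (D), this is at most $1/2$ for large $\beta$. So the unique solution is $\sum_n\mathcal T_\varepsilon^nJ$. Taking $\beta=0$ and $T=t$ gives part 1.

For part 2, let $\mathsf n(g)=\||g|\|_f$. This norm is translation invariant. On functions supported in a fixed ball it is dominated by the $L^2$ norm, because $f$ is locally finite. By dominated convergence, bounded compactly supported functions are dense in $\{\mathsf n<\infty\}$. Translation is therefore continuous for $\mathsf n$, and so $\mathsf n(P_\varepsilon g-g)\to0$.

Apply this to $g_s=G_{t-s}(x-\cdot)v(s,\cdot)$, which satisfies $\mathbb E\int_0^t\mathsf n(g_s)^2ds<\infty$. Dominated convergence gives $(\mathcal T_\varepsilon-\mathcal T_0)v(t,x)\to0$ in $L^2$. Now
$$v^\varepsilon-v=\sum_{n\ge0}\mathcal T_\varepsilon^n(\mathcal T_\varepsilon-\mathcal T_0)v .$$
The $n$th term has $\mathcal N$-norm at most $2^{-n}\mathcal N(v)$. It tends to zero in $L^2$ at every point, by induction, (11) and dominated convergence. This proves part 2.

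Let $\hat v$ be the right side of part 3. By (10), $\mathcal N(\hat v)<\infty$. The Markov property gives
$$J(t,x)\mathbf E^{t,x}\big[\mathcal E(\phi_X1_{[0,s]})G_\varepsilon(X_s-y)\big]=P_\varepsilon\big[G_{t-s}(x-\cdot)\hat v(s,\cdot)\big](y).$$
Itô's formula for $\mathcal E$ and the stochastic Fubini theorem then give $\hat v=J+\mathcal T_\varepsilon\hat v$. Hence $\hat v=v^\varepsilon$. ∎

**Reduction of (1) to (2).** Two solutions of (1) satisfy $\|u_i\|_2\le C_T\bar J$ for $t\le T$, where $\bar J=1+G_t*(|\mu_1|+|\mu_2|)$. This is the moment bound of [4], and it also follows from the contraction above. Their difference solves (2) with $\mu=\mu_2-\mu_1$ and
$$\sigma=\frac{\rho(u_2)-\rho(u_1)}{u_2-u_1}1_{\{u_1\ne u_2\}}.$$
The contraction estimate with weight $\bar J$ identifies $u_2-u_1$ with the solution in Lemma 1. By Theorem A(a), $u_2>u_1$ a.e., which justifies the nondegeneracy criteria in Section 1. The case $v=u$ corresponds to $u_1=0$.

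**Lemma 2.** *There is $C_0=C_0(f,L,T)\geq1$ with the following property. If $b,b'$ are independent Brownian bridges on $[0,\tau]$, $\tau\le T$, and $\psi$ is a deterministic continuous path, then for all $\varepsilon>0$*
$$\mathbf E\exp\Big(L^2\int_0^\tau f_{2\varepsilon}(b_s-b'_s+\psi_s)\,ds\Big)\le C_0 .$$

*Proof.* We use Khas'minskii's argument. For $s'<s\le\tau/2$, given the past at time $s'$, the vector $b_s-b'_s$ is isotropic Gaussian with variance at least $s-s'$. By (5), the conditional mean of the integrand is at most $k(s-s')$. Expanding the exponential over ordered times gives
$$\mathbf E\exp\Big(2L^2\int_0^{\tau/2}f_{2\varepsilon}(b_s-b'_s+\psi_s)\,ds\Big)\le e^{\beta T}\sum_{n\ge0}\Big(2L^2\int_0^Te^{-\beta s}k(s)\,ds\Big)^n.$$
The series converges for large $\beta$. Time reversal handles $[\tau/2,\tau]$, and Cauchy–Schwarz combines the two halves. ∎

**Lemma 3 (Föllmer drift).** *Let $W$ be a finite-dimensional or cylindrical Wiener process on $[0,t]$, with its natural filtration. Let $Q=D\cdot\mathbb P$ be a probability measure, where $D$ is $W$-measurable, bounded, and bounded away from zero. There is a predictable $h$ such that $\widetilde W=W-\int_0^\cdot h$ is a $Q$-Wiener process in the same filtration, and $\mathbb E_Q\|h\|^2=2\mathbb E_Q\log D$.*

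*Proof.* By martingale representation, $D_s=\mathbb E[D|\mathcal F_s]=1+\int_0^s\psi\,dW$. Put $h_s=\psi_s/D_s$. The bounds on $D$ give $\mathbb E_Q\|h\|^2<\infty$. Apply Girsanov's theorem, and take $Q$-expectations in $\log D=\int h\,d\widetilde W+\frac12\|h\|^2$. ∎

## 3. Proof of Theorem A(a)

Fix $t,x,r$ and $\varepsilon>0$. Put $Z=v^\varepsilon(t,x)/J(t,x)$ and $A=\{Z<e^{-r}\}$. By Lemma 1(2) and the portmanteau theorem, it suffices to bound $\mathbb P(A)$ uniformly in $\varepsilon$. We may assume $\mathbb P(A)>0$.

**Step 1: spreading the paths.** Choose $R$ in (3) whose integral is at most $2\Psi(r)$, and set
$$g(s)=\sqrt{\frac t{8d}}\;R\Big(\frac{2(s\wedge(t-s))}t\Big).$$
Then $g(0)=g(t)=0$ and $\int_0^t\dot g^2\le r/(2d)$. Let $X$ have law $\mathbf P^{t,x}$, and let $b$ be its centred bridge part. Let $\xi$ be an independent standard Gaussian vector in $\mathbb R^d$. Put
$$Y=X+g\xi,\qquad\chi=1\Big\{|\xi|^2\le2d,\ \ \xi\cdot\int_0^t\dot g\,db\le0\Big\}.$$
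By Markov's inequality and symmetry, $\mathbf E\chi\ge1/4$. Lemma 1(3) and the Cameron–Martin formula for $b$ give
$$Z=\mathbf E\Big[\mathcal E(\phi_Y)\exp\Big(-\xi\cdot\!\int\dot g\,db-\tfrac12|\xi|^2\!\int\dot g^2\Big)\Big]\ge e^{-r/2}\,\mathbf E[\chi\,\mathcal E(\phi_Y)].\tag{12}$$

Let primes denote an independent copy, and write $\mathcal I=\mathcal I(Y,Y')$. Given $X_0,X_0'$, the vector $Y_s-Y'_s$ is Gaussian with variance $2s(t-s)/t+2g(s)^2$. By (5),
$$\mathbf E\mathcal I\le t\int_0^1k\Big(\frac t{4d}\big(s+R(s)^2\big)\Big)ds\le C\Psi(r).$$
Now fix $s$, and condition on $\xi,\xi',X_0,X_0',X_s,X_s'$. This fixes $f_{2\varepsilon}(Y_s-Y_s')$. The paths become independent shifted bridges on $[0,s]$ and on $[s,t]$. By Lemma 2, the conditional mean of $e^{L^2\mathcal I}$ is at most $C_0^2$. Integrating over $s$, and also applying Lemma 2 on all of $[0,t]$, we get
$$\mathbf E\big[\mathcal Ie^{L^2\mathcal I}\big]\le C_0^2\,\mathbf E\mathcal I\le C_1\Psi(r),\qquad\mathbf Ee^{L^2\mathcal I}\le C_0.\tag{13}$$

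**Step 2: making $A$ typical.** Let $\eta=1/(256C_0)$. Apply Lemma 3 to $M$ with
$$D=\eta+(1-\eta)1_A/\mathbb P(A)\le1/\mathbb P(A).$$
This gives $Q$ and $h$ with
$$Q(A)\ge1-\eta,\qquad\mathbb E_Q\|h\|^2\le2\log(1/\mathbb P(A)).$$
The stochastic exponential of the $Q$-Wiener process $\widetilde M$ is $\widetilde{\mathcal E}(\phi)=\mathcal E(\phi)e^{-\langle\phi,h\rangle}$. Define
$$U=\mathbf E[\chi\,\widetilde{\mathcal E}(\phi_Y)]>0,\qquad V=\mathbf E[\chi\,\widetilde{\mathcal E}(\phi_Y)\,\phi_Y]\in\mathcal H .$$
Apply Jensen's inequality with the probability weight $\chi\widetilde{\mathcal E}(\phi_Y)/U$ in (12). This gives
$$Z\ge e^{-r/2}\,U\exp\big(\langle V,h\rangle/U\big)\ge e^{-r/2}\,U\exp\big(-\|V\|\,\|h\|/U\big).\tag{14}$$

**Step 3: conclusion.** The filtration has not changed, so $\sigma$ is still predictable and (7) holds for $\widetilde{\mathcal E}$ under $Q$. By (10) and (13),
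$$\mathbb E_QU\ge\tfrac14,\qquad\mathbb E_QU^2\le C_0,\qquad\mathbb E_Q\|V\|^2\le L^2C_1\Psi(r).$$
The Paley–Zygmund inequality gives $Q(U\ge1/8)\ge1/(64C_0)=4\eta$. Each of the three events
$$A,\qquad\{\|V\|^2\le L^2C_1\Psi(r)/\eta\},\qquad\{\|h\|^2\le2\log(1/\mathbb P(A))/\eta\}$$
has $Q$-probability at least $1-\eta$. Hence all four events occur together with positive probability. On their intersection, (14) gives
$$\frac r2-\log8\le8\|V\|\,\|h\|\le C\sqrt{\Psi(r)\log(1/\mathbb P(A))}.$$
For $r\ge9$ the left side is at least $r/4$. Therefore $\mathbb P(A)\le e^{-c\Phi(r)}$. ∎

## 4. Proof of Theorem A(b) and (c)

Whenever $\sigma$ is nondegenerate we may assume $\sigma\ge\ell$, replacing $M$ by $-M$ if necessary. Let $B$ be a Brownian motion from $0$. Put $\Gamma(s,y)=G_\varepsilon(B_s-y)1_{[0,t/2]}(s)$, a bounded $\mathcal H$-valued random variable.

**Lemma 4.** *Assume $\sigma\ge\ell$. Let $h\in\mathcal H$ be a deterministic nonnegative function supported in the time interval $[0,t/2]$, and put $h^{t,x}(s,y)=h(t-s,y-x)$. Then for $\varepsilon>0$*
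$$\mathbb E\big[\mathcal E(-h^{t,x})\,v^\varepsilon(t,x)\big]\le C\big(\mathbf Ee^{-2\ell\langle h,\Gamma\rangle}\big)^{1/2}.$$
*The constant is independent of $h$ and $\varepsilon$, and locally bounded in $(t,x)$.*

*Proof.* The reversed path $(X_{t-s}-x)_{s\le t/2}$ has density $J(t/2,x+B_{t/2})/J(t,x)$ with respect to the law of $B$. Since $f,h\ge0$, we have $\langle h^{t,x},\phi_X\rangle\ge\ell\langle h,\Gamma\rangle$, with $\Gamma$ evaluated on the reversed path. By Lemma 1(3) and (7), the left side is at most
$$\mathbf E\big[J(t/2,x+B_{t/2})e^{-\ell\langle h,\Gamma\rangle}\big].$$
Minkowski's inequality and a Gaussian integral give $(\mathbf EJ(t/2,x+B_{t/2})^2)^{1/2}\le CJ(3t/2,x)$. Now apply Cauchy–Schwarz. ∎

**Proof of A(b).** By A(a) and (6), only a lower bound on the probability remains. Fix $(t,x)$ and put $\tau=t/2$.

*Step 1: entropy limits spreading.* Let $\nu$ be a law for $B|_{[0,\tau]}$ whose density is bounded and bounded away from zero. Suppose its relative entropy satisfies $\mathrm{Ent}(\nu)\le4r$, and put $\pi=\mathbf E_\nu\Gamma$. We claim that
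$$\|\pi\|^2\ge c_1\Psi(r)\qquad\text{for }\varepsilon\le\varepsilon_0(r),\tag{15}$$
where $c_1>0$ depends only on $d$ and $t$.

By Lemma 3, $B=\widetilde B+\int_0^\cdot\zeta$ with $\mathbf E_\nu\int_0^\tau|\zeta|^2\le8r$. Let
$$R(s)=\int_0^s(\mathbf E_\nu|\zeta_{s'}|^2)^{1/2}ds',\qquad q_s=\varepsilon+s+R(s)^2.$$
Then $\int_0^\tau\dot R^2\le8r$. The probability density $\pi_s=\pi(s,\cdot)$ has second moment at most $d\varepsilon+2ds+2R(s)^2\le2dq_s$. So it gives mass at least $1/2$ to $\{|z|^2\le4dq_s\}$.

Since $G_{2q}(y-z)\ge2^{-d/2}e^{-|z|^2/(2q)}G_q(y)$, it follows that $P_{2q_s}\pi_s\ge cG_{q_s}$ pointwise. Hence
$$\|\pi_s\|_f^2\ge\|P_{2q_s}\pi_s\|_f^2\ge c^2k(2q_s)\ge c'k(q_s).$$
By convexity, $k(s+R(s)^2)-k(q_s)\le k(s)-k(s+\varepsilon)$. The integral of the right side is at most $\kappa(\varepsilon)$. Using $s\mapsto R(\tau s)/\sqrt\tau$ as a competitor in (3), we obtain
$$\|\pi\|^2\ge c'\Big(\int_0^\tau k(s+R(s)^2)\,ds-\kappa(\varepsilon)\Big)\ge c''\Psi(8r)-c'\kappa(\varepsilon).$$
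Together with (6), this proves (15).

*Step 2: the shift.* Let $a=4r/\sqrt{c_1\Psi(r)}$. The function $F(h)=\log\mathbf Ee^{-\langle h,\Gamma\rangle}$ is convex and differentiable on $\mathcal H$. It therefore attains its minimum over the ball $\{\|h\|\le a\}$, say at $h$.

Let $\nu$ have density $e^{-\langle h,\Gamma\rangle-F(h)}$, and put $\pi=\mathbf E_\nu\Gamma\neq0$. Then $\nabla F(h)=-\pi$, so minimality forces $h=a\pi/\|\pi\|$. In particular, $h$ is a nonnegative function supported in $[0,\tau]$. By the definition of entropy,
$$-F(h)=\mathrm{Ent}(\nu)+a\|\pi\|.$$
Both terms are nonnegative. By (15), at least one of them is at least $4r$.

*Step 3: the probability.* Put $D=\mathcal E(-h^{t,x}/(2\ell))$ and $A=\{v^\varepsilon(t,x)\le e^{-r}/2\}$. Lemma 4 gives $\mathbb E[Dv^\varepsilon(t,x)]\le Ce^{-2r}$. Hence $\mathbb E[D1_A]\ge1/2$ for large $r$. By Cauchy–Schwarz,
$$\mathbb P(A)\ge\frac1{4\,\mathbb ED^2}=\frac14e^{-a^2/(4\ell^2)}\ge e^{-C\Phi(r)}.$$
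Let $\varepsilon\to0$ and apply the portmanteau theorem for closed sets. ∎

**Proof of A(c).** Let $S=\int_0^{\sqrt r}\sqrt{k(y^2)}\,dy$. We must show $\Psi(r)\asymp S^2/r$.

For the upper bound, let $R$ be the inverse of $y\mapsto(S/r)\int_0^yk(z^2)^{-1/2}dz$ until it reaches $\sqrt r$, and constant afterwards. While it increases, $\dot R=(r/S)\sqrt{k(R^2)}$. A change of variables gives $\int\dot R^2\le r$ and
$$\int_0^1k(R(s)^2)\,ds\le S^2/r+k(r)\le2S^2/r.$$

For the lower bound, take any competitor $R$ in (3), and put $\bar R(s)=s\sqrt r+\int_0^s|\dot R|$. Then $\bar R\ge|R|$, $\bar R(1)\ge\sqrt r$ and $\int_0^1(\bar R')^2\le4r$. Thus
$$\int_0^{\sqrt r}\sqrt{k(1+y^2)}\,dy\le\int_0^1\sqrt{k(1+\bar R^2)}\,\bar R'\,ds\le\Big(4r\int_0^1k(s+R^2)\,ds\Big)^{1/2}.$$
The left side is at least $cS$, by (5) for $y\ge1$ and by the hypothesis for $y\le1$.

It remains to show that (F) implies the hypothesis of (c). Put
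$$a_n=\sqrt{2^n\kappa(\delta_n)},\qquad b_n=\int_{\delta_{n+1}}^{\delta_n}k(s)\,ds.$$
Split the integral in (F) at the points $\delta_n$, and use $\sqrt{b_n}\le\sqrt{\kappa(\delta_n)}\le\sum_{j\ge n}\sqrt{b_j}$. This gives
$$\text{(F)}\iff\sum_na_n<\infty\iff\sum_n\sqrt{2^nb_n}<\infty.\tag{16}$$
By Cauchy–Schwarz, $\int_{\delta_{n+1}}^{\delta_n}\sqrt{k(s)/s}\,ds\le\sqrt{2^nb_n}$. Sum over $n$ and substitute $s=y^2$. ∎

## 5. Proof of Theorem B(a)

We may assume that $K\subset\mathbb D$ is a closed box, with smallest time $t_0$. For fixed $(t,x)$, the variable $w_n(t,x)$ is the solution of (2) with coefficient $\sigma1_{[0,t-\delta_n]}$. So Theorem A(a) and (6) give
$$\mathbb P(w_n(z)<4e^{-r})\le e^{-c_2\Phi(r)}\qquad(z\in K,\ \ 2\delta_n\le t_0,\ \ r\ge r_0).\tag{17}$$

The next two lemmas use only (D).

**Lemma 5.** *If $2\delta_n\le t_0$, then $w_n$ has a continuous version on $K$. Its $\frac14$-Hölder seminorm $[w_n]$ on $K$ satisfies $\mathbb E[w_n]\le C\delta_n^{-d}$.*

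*Proof.* Write $\delta=\delta_n$. Let $z=(t,x)$ and $z'=(t',x')$ lie in $K$, with $t\le t'$. Split $w_n(z')-w_n(z)$ into $J(z')-J(z)$ and the stochastic integrals over $[t-\delta,t'-\delta]$ and $[0,t-\delta]$. The function $J$ is Lipschitz on $K$. By (8) and (9), the first integral has squared $L^p$ norm at most
$$Ck(\delta)|t'-t|\le C\delta^{-d/2}|t'-t|.$$

For the second integral, use $J(s,\cdot)\le2^{d/2}J(2s,\cdot)$ and
$$|\partial_aG_a|+|\nabla G_a|\le C\delta^{-1}G_{2a}\qquad(a\ge\delta).$$
Let $(t_\lambda,x_\lambda)$ parametrize the segment from $z$ to $z'$. The $L^p$ norm of the integrand at $(s,y)$ is then at most
$$C\delta^{-1}|z-z'|\int_0^1G_{2(t_\lambda-s)}(x_\lambda-y)J(2s,y)\,d\lambda .$$
By (8) and (9), the second integral has $L^p$ norm at most $C\delta^{-1}|z-z'|$.

Altogether, $\|w_n(z)-w_n(z')\|_p\le C\delta^{-d}|z-z'|^{1/2}$. Apply Kolmogorov's theorem with $p=8(d+1)$. ∎

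**Lemma 6.** *For $z\in K$, $2\delta_n\le t_0$ and $p\geq2$,*
$$\|w_{n+1}(z)/w_n(z)-1\|_p^2\le32pL^2\kappa(\delta_n),$$
*provided the right side is at most $1$.*

*Proof.* Let $z=(t,x)$, $a=t-\delta_n$ and $\mathcal E_a=\mathcal E(\phi_X1_{[0,a]})$. Let $Z(y)$ be the average of $\mathcal E(\phi_X1_{(a,t]})$ over the bridge from $(a,y)$ to $(t,x)$. By Lemma 1(3) and the Markov property,
$$\frac{v^\varepsilon(z)}{\mathbb E[v^\varepsilon(z)|\mathcal F_a]}-1=\frac{\mathbf E^{t,x}[\mathcal E_a\,(Z(X_a)-1)]}{\mathbf E^{t,x}\mathcal E_a}.$$
Now $Z(y)$ is the ratio $v^\varepsilon/J$ for the equation started at time $a$ from a unit mass at $y$. Apply Lemma 1(1) under $\mathbb P(\cdot\,|A)$, for each $A\in\mathcal F_a$ of positive probability. This gives, for every $y$,
$$\mathbb E\big[|Z(y)-1|^p\,\big|\,\mathcal F_a\big]\le(32pL^2\kappa(\delta_n))^{p/2}\quad\text{a.s.}$$
The weights $\mathcal E_a/\mathbf E^{t,x}\mathcal E_a$ are $\mathcal F_a$-measurable. By Jensen's inequality and Fubini's theorem, the $p$th absolute moment of the first display obeys the same bound.

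Let $\varepsilon\to0$. Since $w_n(z)>0$ a.s., Fatou's lemma gives the bound for $v(z)/w_n(z)-1$. Finally, take the conditional expectation given $\mathcal F_{t-\delta_{n+1}}$. ∎

Now assume (F). Let $K_n\subset K$ be a $\delta_n^{8d+16}$-net with at most $\delta_n^{-N}$ points, where $N$ does not depend on $n$. Let $\Omega_n$ be the event that all of the following hold:

1. $[w_n]$ and $[w_{n+1}]$ are at most $\delta_n^{-2d-2}$;
2. $w_n\ge\delta_n$ on $K_n$;
3. $|w_{n+1}/w_n-1|\le C_2a_n$ on $K_n$, where $C_2=eL\sqrt{32(N+2)}$.

For large $n$, each condition fails with probability at most $C\delta_n^2$. For the first, use Lemma 5 and $\delta_{n+1}=\delta_n^2$. For the second, (17) gives the bound $\delta_n^{-N}e^{-c4^n}$. For the third, use Lemma 6 with $p=(N+2)2^n$, which is allowed because $a_n\to0$. Markov's inequality then bounds the failure probability at each point by $e^{-p}=\delta_n^{N+2}$.

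On $\Omega_n$, let $z\in K$ and let $z'$ be a nearest point of $K_n$. Both $w_n$ and $w_{n+1}$ change by at most $\delta_n^2$ between $z$ and $z'$. Therefore
$$w_n(z)\ge\tfrac12w_n(z')\ge\tfrac12\delta_n,\qquad\Big|\frac{w_{n+1}(z)}{w_n(z)}-1\Big|\le2C_2a_n+4\delta_n.\tag{18}$$
The last bound is summable by (16). By Borel–Cantelli, a.s. $\Omega_n$ occurs for all large $n$. So $\log w_n$ converges uniformly on $K$, and $v^*$ is continuous and strictly positive there. Exhausting $\mathbb D$ by boxes proves the first assertion.

For large $m$, (18) gives $\inf_Kv^*\ge\frac14\min_{K_m}w_m$ on $\bigcap_{n\ge m}\Omega_n$. By (17),
$$\mathbb P(\inf\nolimits_Kv^*<e^{-r})\le Ce^{-2^{m+1}}+e^{N2^m-c_2\Phi(r)}.$$
Choosing $m$ with $2^m\le c_2\Phi(r)/(2N)<2^{m+1}$ proves the second assertion. ∎

## 6. Proof of Theorem B(b)

Assume that $\sigma\ge\ell$ and (F) fails. Fix $x\in\mathbb R^d$, a compact interval $I\subset(0,\infty)$ of positive length, and $\gamma>0$. We show that $v^*(\cdot,x)$ has a zero in $I$ with probability at least $1-2\gamma$.

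**Step 1: a shift at a random time that barely changes the law.** Let $\eta>0$, and let $n_0\ge1$ satisfy $2\delta_{n_0}\le\min I$. Define
$$\theta(s)=\eta\sqrt{2^n/b_n}\quad\text{for }s\in(\delta_{n+1},\delta_n],\ n\ge n_0,\qquad\theta(s)=0\quad\text{for }s>\delta_{n_0}.$$
By (16), $\int\theta k=\eta\sum_{n\geq n_0}\sqrt{2^nb_n}=\infty$. Put $\Theta=\theta\sqrt k$. For $0<s\le\delta_{n_0}$ we have
$$\int_s^\infty\Theta^2\le2\eta^2\log(1/s),\qquad\Theta(s)^2\le C\eta^2\,\frac{\log(1/s)}s.\tag{19}$$
The first bound holds because the $n$th block contributes $\eta^22^n$. For the second, note that $\delta_n/\delta_{n+1}>4$. So the closed block containing $s$ contains $[s/2,s]$ or $[s,2s]$, and (5) gives $b_n\ge c\,sk(s)$.

For $\tau>0$ let $q(\tau)=\int_0^\infty\Theta(s)\Theta(s+\tau)\,ds$. It vanishes for $\tau\ge\delta_{n_0}$. For smaller $\tau$, use Cauchy–Schwarz and the first bound in (19) on $\{s>\tau\}$, and the second bound on $\{s\le\tau\}$. This gives $q(\tau)\le C\eta^2\log(1/\tau)$, with $C$ depending only on $d$. Fix $\eta$ so that $C\eta^2\le1/2$.

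For $m>n_0$ set
$$h_m(s,y)=\theta(s)1_{\{s>\delta_m\}}G_s(y),\qquad D_m=\frac1{|I|}\int_I\mathcal E(-h_m^{t,x})\,dt .$$
Since $k(2s+\tau)\le\sqrt{k(s)k(s+\tau)}$, we have $\langle h_m^{t,x},h_m^{t+\tau,x}\rangle\le q(\tau)$. By (7), $\mathbb ED_m=1$ and
$$\operatorname{Var}D_m\le\frac2{|I|}\int_0^{\delta_{n_0}}\tau^{-1/2}d\tau.$$
Fix $n_0$ so large that $\mathbb E|D_m-1|\le\gamma$ for all $m$.

**Step 2: the shift drives the solution to zero.** Let $n_0<n\le m$ and $t\in I$. The function $h_n^{t,x}$ is the restriction of $h_m^{t,x}$ to times before $t-\delta_n$. Conditioning on $\mathcal F_{t-\delta_n}$, and then using Lemma 4 with $\varepsilon\to0$, gives
$$\mathbb E\big[\mathcal E(-h_m^{t,x})w_n(t,x)\big]=\mathbb E\big[\mathcal E(-h_n^{t,x})v(t,x)\big]\le e_n:=C\big(\mathbf Ee^{-2\ell\Lambda_n}\big)^{1/2},\tag{20}$$
where $\Lambda_n=\int_{\delta_n}^{\delta_{n_0}}\theta(s)f_s(B_s)\,ds$.

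Put $\lambda_n=\int_{\delta_n}^{\delta_{n_0}}\theta k$, which tends to infinity. Since $\mathbf Ef_s(B_s)=k(2s)$, (5) gives $0\le\Lambda_n\le\lambda_n$ and $\mathbf E\Lambda_n\ge2^{-d/2}\lambda_n$. Hence
$$\mathbf P(\Lambda_n\ge2^{-d/2-1}\lambda_n)\ge2^{-d/2-1}.$$
So the increasing sequence $\Lambda_n$ diverges with positive probability. Divergence depends only on the germ of $B$ at time $0$. By Blumenthal's zero–one law it has probability one, and therefore $e_n\to0$.

**Step 3: an exceptional time.** Choose $n_0<n_1<n_2<\cdots$ with $e_{n_j}\le\gamma4^{-j}$ for $j\geq1$. Define decreasing compact sets
$$S_i=\{t\in I:\ w_{n_j}(t,x)\le2^{-j}\text{ for }1\le j\le i\}.$$
With $m=n_i$, Markov's inequality and (20) give
$$\mathbb E\big[D_m1_{\{S_i=\emptyset\}}\big]\le\frac1{|I|}\int_I\mathbb E\big[\mathcal E(-h_m^{t,x})1_{\{t\notin S_i\}}\big]dt\le\sum_{j\ge1}2^je_{n_j}\le\gamma .$$
By Step 1, $\mathbb P(S_i=\emptyset)\le2\gamma$ for every $i$. By compactness, $\bigcap_iS_i$ is nonempty with probability at least $1-2\gamma$. The continuous fields $w_n$ are nonnegative, so $v^*(t,x)=0$ at every $t$ in this intersection.

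Since $\gamma$ is arbitrary, a zero exists a.s. Taking all rational $x$ and all intervals $I$ with rational endpoints shows that the zeros are a.s. dense.

**Step 4: other versions.** Let $v$ be any jointly measurable version. By Fubini's theorem, a.s. we have $v\ge0$ a.e., and the convolution formula (4) holds a.e. for every $n$.

Suppose that $v\ge a>0$ a.e. on some open ball in $\mathbb D$. On a smaller concentric ball, (4) gives $w_n\ge a/2$ a.e. for all large $n$. By continuity this holds everywhere on that ball, so $v^*\ge a/2$ there. This contradicts the density of the zeros. The essential infimum on every nonempty open set is therefore $0$.

A continuous version would consequently vanish identically, contradicting Theorem A(a). ∎
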